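# The Lück approximation formula for the canonical volume of finite covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact condition under which the canonical volumes of finite étale covers of a variety of log general type, divided by their degrees, converge to its log canonical volume. The dimension is arbitrary, and the covers need not be Galois.

## 1. Introduction

Let $U$ be a smooth complex quasi-projective variety of dimension $n\ge1$, and let $X$ be a smooth projective compactification whose boundary $D=\sum D_i$ has simple normal crossings. Put $L=K_X+D$. By a *cover* we mean a connected finite étale cover $V\to U$, and we write $\operatorname{vol}_K(V)$ for the volume of the canonical bundle of a smooth projective model of $V$. One always has

$$\frac{\operatorname{vol}_K(V)}{\deg V}\le \operatorname{vol}(L),\tag{1.1}$$

with equality if $D$ is empty. The approximation problem asks along which sequences of covers the left side tends to the right side. It is the counterpart for volumes of the problem on Betti numbers treated by Lück [Lüc94] and, for non-normal subgroups, by Farber [Far98].

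The answer involves loops at infinity. A *stratum* of codimension $k\geq1$ is a connected component $Z$ of an intersection of $k$ of the $D_i$. A *boundary loop* is a pair $b=(Z,w)$ with $w\in\mathbb Z_{>0}^k$. If $x_1,\dots,x_k$ are local equations of these divisors and $\gamma_1,\dots,\gamma_k$ are their commuting meridians, then $b$ determines the conjugacy class of $\gamma_b=\prod\gamma_i^{w_i}$ in $\pi_1(U)$ and the monomial valuation $v_b$ with $v_b(x_i)=w_i$. Let $\operatorname{fix}_V(b)\in[0,1]$ be the proportion of the sheets of $V$ fixed by $\gamma_b$. When $L$ is big, we call $b$ *active* if

$$\sigma(b):=\inf\{v_b(s)/m:\ m\ge1,\ 0\ne s\in H^0(X,mL)\}<1 .$$

If $L$ is also nef, then $\sigma(b)=0$ by [Laz04, Theorem 2.3.9], so every boundary loop is active.

**Theorem 1.1.** *Suppose that $L$ is big, and let $(V_j)$ be any sequence of covers of $U$. Then*

$$\lim_{j\to\infty}\frac{\operatorname{vol}_K(V_j)}{\deg V_j}=\operatorname{vol}(L)$$

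*if and only if $\operatorname{fix}_{V_j}(b)\to0$ for every active boundary loop $b$.*

We have not seen the problem posed in this generality, but several cases have been studied. For curves the theorem follows from the Riemann–Hurwitz formula, which Cadoret and Tamagawa [CT12] combine with fixed-point estimates in non-Galois towers. In higher dimension, Mumford [Mum77, §4] uses the high ramification of deep level covers along the whole boundary; see also Brunebarbe [Bru20]. Urzúa [Urz10] obtains asymptotic Chern numbers for suitable cyclic covers of surfaces, and Torres-Nova [TN23] studies the threefold analogue.

A non-Galois cover can remain unramified along some boundary components, and it can have non-canonical singularities. Borisov [Bor99] handles these difficulties for subgroups of $\mathrm{Sp}_4(\mathbb Z)$, showing that all but finitely many give threefolds of general type. Ma [Ma18] and Horinaga–Maeda [HM26] prove finiteness theorems for orthogonal and unitary groups. These finiteness theorems concern the positivity of the volume rather than its asymptotic value, and they rest on a study of the singularities that occur. We need no such study. Instead we bound the cost of an arbitrary family of boundary conditions, with a constant that does not depend on the cover.

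### 1.1. Comparison principle

This bound has two further consequences. The first allows boundary loops to become trivial in the limit, as happens for orbifolds, and makes no positivity assumption.

**Theorem 1.2** (Approximation formula). *Let $N$ be a normal subgroup of $\pi_1(U)$. Suppose that, for every boundary loop $b$, the sequence $\operatorname{fix}_{V_j}(b)$ tends to $1$ if $\gamma_b\in N$ and to $0$ otherwise. Then*

$$\lim_{j\to\infty}\frac{\operatorname{vol}_K(V_j)}{\deg V_j}=\limsup_{m\to\infty}\frac{n!}{m^n}\dim\{s\in H^0(X,mL):\ v_b(s)\ge m\text{ whenever }\gamma_b\in N\}.$$

*In particular, the limit depends only on $N$.*

The second determines the order of magnitude of the *volume defect*

$$\operatorname{def}(V):=\operatorname{vol}(L)-\operatorname{vol}_K(V)/\deg V .$$

For $S\subset\mathbb Z_{>0}^k$, put

$$\Delta(S)=\{u\in\mathbb R_{\ge0}^k:\ \langle u,w\rangle<1\text{ for some }w\in S\},$$

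and let $|\Delta(S)|$ be its Lebesgue measure. The meridians at a stratum $Z$ give an action of $\mathbb Z^k$ on the sheets of $V$. Writing $\Lambda_{Z,y}$ for the stabilizer of a sheet $y$, set

$$\beta(V)=\frac1{\deg V}\sum_Z\sum_y\bigl|\Delta(\Lambda_{Z,y}\cap\mathbb Z_{>0}^k)\bigr| .$$

For a curve, $\beta(V)$ is the number of punctures of $V$ divided by $\deg V$. The next theorem is thus a Riemann–Hurwitz formula up to constants.

**Theorem 1.3** (Defect estimate). *There is a constant $C=C(X,D)$ such that $\operatorname{def}(V)\le C\beta(V)$ for every cover $V$. If $L$ is ample, there is also $c=c(X,D)>0$ such that*

$$c\,\beta(V)\le\operatorname{def}(V)\le C\,\beta(V).$$

#### 1.1.1. Monodromy side

Near a stratum, a log pluricanonical form of weight $m$ on $V$ has a Puiseux expansion on each sheet. It is regular on a smooth model exactly when its exponents avoid the regions $m\Delta(\Lambda_{Z,y}\cap\mathbb Z_{>0}^k)$. This is the toric description of pluricanonical forms that underlies Fine's interior of a polyhedron; see [Rei87]. All long loops together cut out only a thin neighbourhood of the coordinate hyperplanes. Hence finitely many fixed-point proportions control the regions to any given accuracy (Section 3).

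#### 1.1.2. Geometric side

Each forbidden exponent imposes at most as many conditions as a certain line bundle on a stratum has sections. Counting obstructions coefficient by coefficient is the method of Tai [Tai82] and Gritsenko–Hulek–Sankaran [GHS08]. We carry it out along strata of all codimensions, on an auxiliary Kawamata cover. This cover depends on $V$, but its degree cancels from the leading term (Section 4).

#### 1.1.3. The principle in practice

Loops around the divisors $D_i$ alone do not decide convergence. Let $D\subset\mathbb P^2$ consist of four general lines $f_i=0$, and let $V_d$ be the cover $z^d=f_1f_3/(f_2f_4)$. It is totally ramified along each line, and $\operatorname{vol}(L)=1$. Yet $V_d$ is fibred in conics over the $z$-line, so $\operatorname{vol}_K(V_d)=0$ for all $d$. Theorem 1.1 detects this through the loop $(D_1\cap D_2,(1,1))$, which fixes every sheet.

For locally symmetric varieties of higher rank, the hypothesis of Theorem 1.2 is automatic by [ABB+17]. We obtain an asymptotic proportionality formula for the canonical volume, valid in the presence of both cusps and torsion.

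**Corollary 1.4.** *Let $\mathcal D$ be an irreducible bounded symmetric domain of dimension $n$ and rank at least two, and let $\Gamma\subset\operatorname{Aut}(\mathcal D)^\circ$ be a lattice. Let $\omega$ be the first Chern form of $K_{\mathcal D}$ for the invariant metric. As $\Gamma'$ runs through the subgroups of finite index in $\Gamma$,*

$$\operatorname{vol}_K(\Gamma'\backslash\mathcal D)=(1+o(1))\int_{\Gamma'\backslash\mathcal D}\omega^n\qquad([\Gamma:\Gamma']\to\infty).$$

### 1.2. Lower bounds for the defect

When $L$ is ample, we show that a fixed fraction of the conditions counted above are independent (Section 6). When $L$ is only big, we average the conditions over a Galois closure and use the log-concavity of the volume (Section 7). This proves the necessity in Theorem 1.1.

One question is left open. If the fixed-point proportions converge to numbers strictly between $0$ and $1$, our results bound the defect, but we do not prove that it converges.

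## 2. Boundary valuations and the canonical ring

### 2.1. Volumes

For a $\mathbb Q$-Cartier $\mathbb Q$-divisor $A$ on a normal projective variety of dimension $n$, we have $\operatorname{vol}(A)=\limsup n!\,h^0(\lfloor mA\rfloor)/m^n$. We use the following results.

- **(V1)** The volume extends to a continuous function of real numerical classes [Laz04, §2.2.C]. Pull-back by a generically finite surjective morphism multiplies it by the degree [Kür06].
- **(V2)** The function $\operatorname{vol}^{1/n}$ is concave on big classes [Laz04, Theorem 11.4.9].
- **(V3)** If $A$ is big, $F$ is an effective $\mathbb R$-divisor and $\operatorname{vol}(A-F)=\operatorname{vol}(A)$, then $H^0(\lfloor m(A-F)\rfloor)=H^0(\lfloor mA\rfloor)$ for all $m\ge1$ [FKL16, Theorem A].
- **(V4)** (Fujita) If $A$ is an ample Cartier divisor, there is $m_0$ such that $H^i(mA+Q)=0$ for all $i>0$, all $m\ge m_0$ and all nef Cartier divisors $Q$ [Laz04, Theorem 1.4.35].

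Throughout, $k$ is the codimension of the stratum under discussion, and the components of $D$ through it are numbered $1,\dots,k$. We assume $D\neq\emptyset$, since otherwise Theorems 1.1–1.3 follow from (V1).

### 2.2. Local structure of finite maps

A finite surjective map $p:W\to X$ from a normal irreducible variety is *admissible* if the general point of each stratum has a neighbourhood $P$ such that $p$ is étale over $P\setminus D$. The identity of $X$ is admissible, and so is the normalization of $X$ in a cover.

Let $z$ be a general point of a stratum $Z$. Take for $P$ a polydisc with coordinates $x_1,\dots,x_n$ in which $D=\{x_1\cdots x_k=0\}$. The points of $p^{-1}(z)$ correspond to the orbits of $\pi_1(P\setminus D)=\mathbb Z^k$ on the sheets. Near the point given by an orbit with stabilizer $\Lambda$, the variety $W$ is locally the product of a polydisc with the toric variety of the cone $\mathbb R_{\ge0}^k$ and the lattice $\Lambda$. Its holomorphic functions are the convergent series

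$$f=\sum_{u\in\Lambda^\vee\cap\mathbb R_{\ge0}^k}f_u(x_{k+1},\dots,x_n)\,x_1^{u_1}\cdots x_k^{u_k}.\tag{2.1}$$

The irreducible components $T$ of the sets $p^{-1}(Z)$ will be called the *strata of $W$*. Each point of $p^{-1}(z)$ lies on exactly one $T$ above $Z$. The lattice $\Lambda$ is locally constant as this point moves, so it depends only on $T$; we call it $\Lambda_T$. The proportion of sheets tending to $T$ is

$$\rho_T=\frac{[\mathbb Z^k:\Lambda_T]\deg(T/Z)}{\deg p},\qquad \sum_{T\to Z}\rho_T=1.\tag{2.2}$$

For $w\in\mathbb Z_{>0}^k$ and $f$ as in (2.1), put $v_{T,w}(f)=\min\{\langle u,w\rangle: f_u\ne0\}$.

**Lemma 2.1.** *Let $b=(Z,w)$ be a boundary loop.*

1. *The $v_{T,w}$, for $T$ above $Z$, are the distinct extensions of $v_b$ to $\mathbb C(W)$. They are divisorial and do not depend on $z$ or on the coordinates.*
2. *Let $q:W'\to W$ be a morphism over $X$ between admissible varieties. Then $v_{T',w}$ restricts to $v_{q(T'),w}$, and $\rho_T=\sum_{q(T')=T}\rho_{T'}$.*

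*Proof.* Choose a smooth projective toroidal modification $X_1\to X$ on which the ray through $w$ gives a prime divisor $E$. Then $v_b=\gcd(w)\operatorname{ord}_E$. Over $P$, the normalization of $X_1$ in $\mathbb C(W)$ is obtained by making the same subdivision of the orthant for each lattice $\Lambda$. It therefore has exactly one prime divisor $E_T$ above $E$ for each $T$, and $v_{T,w}$ is the multiple of $\operatorname{ord}_{E_T}$ that extends $v_b$. This proves (1).

The first assertion of (2) is read off from (2.1). For the second, each sheet of $W$ lies below $\deg q$ sheets of $W'$. ∎

### 2.3. Systems of vanishing conditions

A *system* $\mathcal S$ on an admissible $W$ is a choice of a subset $S_T\subset\mathbb Z_{>0}^k$ for each stratum $T$ of $W$. A system on $X$ is thus a set of boundary loops. Define

$$H^0(m,\mathcal S)=\{s\in H^0(W,mp^*L):\ v_{T,w}(s)\ge m\text{ for all }T\text{ and all }w\in S_T\},$$

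$$\operatorname{Vol}(\mathcal S)=\frac1{\deg p}\limsup_{m\to\infty}\frac{n!}{m^n}\dim H^0(m,\mathcal S).$$

A section lies in $H^0(m,\mathcal S)$ exactly when, for every $T$, its expansion (2.1) has no exponent in $m\Delta(S_T)$. For $q:W'\to W$ as above, let $q^*\mathcal S$ be the system that assigns $S_{q(T')}$ to $T'$.

**Lemma 2.2.** *We have $\operatorname{Vol}(q^*\mathcal S)=\operatorname{Vol}(\mathcal S)$. In particular $\operatorname{Vol}(\emptyset)=\operatorname{vol}(L)$ on every admissible $W$.*

*Proof.* The number $v_{T,w}(s)$ is nondecreasing in each coordinate of $w$. By Dickson's lemma, $S_T$ has finitely many minimal elements. We may therefore assume that each $S_T$ is finite.

Choose a resolution $\mu:W^\sharp\to W$ on which each of the valuations $v_{T,w}$ in question has the form $t\operatorname{ord}_E$. Let $F$ be the smallest effective $\mathbb Q$-divisor with coefficient at least $1/t$ along $E$ for each of them. Then

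$$H^0(m,\mathcal S)=H^0\bigl(W^\sharp,\lfloor m(\mu^*p^*L-F)\rfloor\bigr).$$

On the normalization of $W^\sharp$ in $\mathbb C(W')$, the pull-back of $F$ imposes the condition $v'(s)\ge m$ for all extensions $v'$ of these valuations. By Lemma 2.1 these are the conditions of $q^*\mathcal S$. Now apply (V1). ∎

### 2.4. The canonical system

Let $V$ be a cover, and let $\pi:Y\to X$ be the normalization of $X$ in $\mathbb C(V)$. The *canonical system* $\mathcal K$ on $Y$ assigns to $T$ the set $\Lambda_T^+:=\Lambda_T\cap\mathbb Z_{>0}^k$. By (2.2),

$$\operatorname{fix}_V(Z,w)=\sum_{T\to Z,\ w\in\Lambda_T}\rho_T,\qquad \beta(V)=\sum_T\rho_T\,|\Delta(\Lambda_T^+)|.\tag{2.3}$$

**Proposition 2.3.** *The space of $m$-canonical forms on a smooth projective model of $V$ is $H^0(m,\mathcal K)$. Hence $\operatorname{vol}_K(V)/\deg V=\operatorname{Vol}(\mathcal K)$.*

*Proof.* For $Y$, the toric description of §2.2 is valid above every point of $X$. The local boundary branches are normal and lie over distinct $D_i$, so $V\subset Y$ is a toroidal embedding without self-intersection. By [KKMS73, Chapter II, §2] it has a projective toroidal resolution $\widetilde Y$. Let $\widetilde D$ be its reduced boundary.

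The form $\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_k}{x_k}\wedge dx_{k+1}\wedge\dots\wedge dx_n$ generates the log canonical bundle in every toric chart. Thus $K_{\widetilde Y}+\widetilde D$ is the pull-back of $L$, and

$$H^0(\widetilde Y,mK_{\widetilde Y})=\{s\in H^0(Y,m\pi^*L):\ \operatorname{ord}_E(s)\ge m\text{ for all components }E\text{ of }\widetilde D\}.$$

Each such $\operatorname{ord}_E$ equals $v_{T,w}$, where $w\in\Lambda_T^+$ is the primitive generator of the corresponding ray. So this space contains $H^0(m,\mathcal K)$.

Conversely, any $w\in\Lambda_T^+$ that is primitive in $\Lambda_T$ occurs in some toroidal resolution, and the space of $m$-canonical forms does not depend on the resolution. Hence every $m$-canonical form satisfies $v_{T,w}(s)\ge m$ for such $w$, and then also for its positive multiples. ∎

Since $\operatorname{Vol}(\mathcal K)\le\operatorname{Vol}(\emptyset)$, this also proves (1.1).

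# Part 1. Comparison principle: upper bounds for the defect

## 3. Monodromy side: regions and fixed points

The region $\Delta(S)$ lies in the simplex $\{\sum u_i<1\}$. It is *down-closed*: if $u\in\Delta(S)$ and $0\le u'\le u$ coordinatewise, then $u'\in\Delta(S)$. By Dickson's lemma it is a finite union of simplices. For two systems on the same $W$, put

$$\delta(\mathcal S,\mathcal S')=\sum_T\rho_T\,\bigl|\Delta(S'_T)\setminus\Delta(S_T)\bigr|.$$

This number is invariant under pull-back by Lemma 2.1(2), and $\delta(\emptyset,\mathcal K)=\beta(V)$. Let $r$ be the number of strata of $X$, and write $\|b\|=\max_i w_i$ for $b=(Z,w)$.

**Lemma 3.1.** *Let $\mathcal N$ be a set of boundary loops. For every cover $V$ and every $R\ge1$,*

$$\delta(\pi^*\mathcal N,\mathcal K)\le\frac{nr}R+\sum_{b\notin\mathcal N,\ \|b\|\le R}\operatorname{fix}_V(b),$$

$$\delta(\mathcal K,\pi^*\mathcal N)\le\frac{nr}R+\sum_{b\in\mathcal N,\ \|b\|\le R}\bigl(1-\operatorname{fix}_V(b)\bigr).$$

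*Proof.* A point $u\in\Delta(S')\setminus\Delta(S)$ lies in the unit cube and satisfies $\langle u,w\rangle<1$ for some $w\in S'\setminus S$. If $w_i>R$, then $u_i<1/R$. The points of the cube with some coordinate below $1/R$ have measure at most $k/R$. Therefore

$$|\Delta(S')\setminus\Delta(S)|\le k/R+\#\{w\in S'\setminus S:\ \max_i w_i\le R\}.$$

Multiply by $\rho_T$, sum over $T$, and use (2.2) and (2.3). ∎

## 4. Geometric side: counting Taylor coefficients

### 4.1. An auxiliary smooth cover

**Lemma 4.1.** *For every cover $V$ there are an integer $e\geq 1$ and an admissible map $p:W\to X$ factoring through $Y$, with the following properties. The variety $W$ is smooth, $p^*D_i=eD_i'$ with $D_i'$ smooth, and $\sum D_i'$ has simple normal crossings. Moreover, $\Lambda_T=(e\mathbb Z)^k$ for every stratum $T$ of $W$.*

*Proof.* Let $e$ be a common multiple of the ramification indices of $\pi$ along $D$. Kawamata's covering lemma [Laz04, Proposition 4.1.12] gives a finite surjective map $X'\to X$, with $X'$ smooth, under which each $D_i$ pulls back to $e$ times a smooth divisor and these divisors have simple normal crossings.

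Let $W$ be the normalization of $X'$ in a compositum of $\mathbb C(X')$ and $\mathbb C(Y)$. By Abhyankar's lemma and purity of the branch locus, $W\to X'$ is étale. So $W$ inherits these properties from $X'$.

At a point above a general point of $Z$, choose local equations $z_i$ of $D_i'$ with $x_i=z_i^e$. Since $T\to Z$ is generically étale, $z_1,\dots,z_k,x_{k+1},\dots,x_n$ are local coordinates. This gives admissibility and the value of $\Lambda_T$. ∎

Every stratum $T$ of this $W$ is smooth and projective, and (2.2) reads

$$e^k\deg(T/Z)=\rho_T\deg p.\tag{4.1}$$

The series (2.1) becomes a Taylor series in the $z_i$, with $z^a=x^{a/e}$. For $a\in\mathbb Z_{\ge0}^k$ put $|a|=\sum a_i$ and

$$M_{m,a}=\Bigl(mp^*L-\sum_{i=1}^k a_iD_i'\Bigr)\Big|_T .$$

Below, the constants implied in $O(\cdot)$ may depend on $W$, but not on $m$ or $a$. They disappear when $m\to\infty$ with $W$ fixed.

### 4.2. The cost of one coefficient

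Fix an ample divisor $H$ on $X$ such that $H-L$ and all $H-L+D_i$ are nef, and put

$$C=n!\,\max_Z\,(H^{n-k}\cdot Z).$$

**Lemma 4.2.** *For $|a|\le em$,*

$$h^0(T,M_{m,a})\le \frac{C}{n!}\deg(T/Z)\,m^{n-k}+O(m^{n-k-1}).$$

*Proof.* This is clear if $T$ is a point. Otherwise put $Q=mp^*H|_T-M_{m,a}$. This divisor is numerically the pull-back of

$$m\Bigl(H-L+\sum_i\frac{a_i}{em}D_i\Bigr).$$

The class in parentheses is a convex combination of $H-L$ and the $H-L+D_i$, so $Q$ is nef.

Choose a very ample divisor $A$ on $T$, and put $B=K_T+(\dim T+1)A$. By Kodaira vanishing and Castelnuovo–Mumford regularity, $B+Q$ is globally generated. Multiplication by a nonzero section of $B+Q$ gives

$$h^0(M_{m,a})\le h^0(mp^*H|_T+B)=\frac{\deg(T/Z)\,(H^{n-k}\cdot Z)}{(n-k)!}\,m^{n-k}+O(m^{n-k-1}).\qquad∎$$

### 4.3. Comparison of two systems

**Proposition 4.3** (Comparison principle). *For every cover $V$ and all systems $\mathcal S,\mathcal S'$ on $Y$,*

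$$\operatorname{Vol}(\mathcal S)-\operatorname{Vol}(\mathcal S')\le C\,\delta(\mathcal S,\mathcal S').$$

*Proof.* *Step 1: reductions.* Replacing each $S'_T$ by $S_T\cup S'_T$ leaves $\delta$ unchanged and does not increase $\operatorname{Vol}(\mathcal S')$. So assume $S_T\subset S'_T$. By Lemma 2.2 we may pull both systems back to the variety $W$ of Lemma 4.1.

*Step 2: a filtration.* Fix $m$. List the pairs $(T,a)$ with

$$a/(em)\in\Delta(S'_T)\setminus\Delta(S_T)$$

in order of nondecreasing $|a|$. Put $\mathcal F_0=H^0(m,\mathcal S)$. If $(T,a)$ is the $l$-th pair, let $\mathcal F_l$ consist of the $s\in\mathcal F_{l-1}$ whose coefficient of $z^a$ along $T$ vanishes. The last term of this filtration is $H^0(m,\mathcal S')$.

We claim that $\mathcal F_{l-1}/\mathcal F_l$ embeds in $H^0(T,M_{m,a})$. Let $s\in\mathcal F_{l-1}$, and let $0\le a'\le a$ with $a'\ne a$. Since $\Delta(S'_T)$ is down-closed, either $a'/(em)\in\Delta(S_T)$ or $(T,a')$ occurs earlier in the list. In both cases the coefficient of $z^{a'}$ in $s$ vanishes. Thus, at a general point of $T$, the section $s$ lies in the ideal

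$$(z^a)+\mathfrak a,\qquad \mathfrak a=(z_1^{a_1+1},\dots,z_k^{a_k+1}).$$

Both ideals are defined along all of $T$, independently of the choice of the equations $z_i$. The quotient of $\mathcal O_W$ by $(z^a)+\mathfrak a$ is a successive extension of line bundles on $T$, so $s$ lies in this ideal at every point of $T$. Finally,

$$\bigl((z^a)+\mathfrak a\bigr)/\mathfrak a\simeq\mathcal O_T\Bigl(-\sum a_iD_i'\Bigr).$$

The coefficient of $z^a$ is therefore a global section of $M_{m,a}$, which proves the claim.

*Step 3: the count.* For a given $T$, the number of pairs in the list is

$$(em)^k\,|\Delta(S'_T)\setminus\Delta(S_T)|+O(m^{k-1}).$$

Lemma 4.2 and (4.1) now give

$$\dim H^0(m,\mathcal S)-\dim H^0(m,\mathcal S')\le \frac{C}{n!}\,(\deg p)\,\delta(\mathcal S,\mathcal S')\,m^n+O(m^{n-1}).$$

Multiply by $n!/(m^n\deg p)$ and let $m\to\infty$. ∎

## 5. The approximation formula and the locally symmetric case

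### 5.1. The approximation formula

Taking $\mathcal S=\emptyset$ and $\mathcal S'=\mathcal K$ in Proposition 4.3 gives

$$\operatorname{def}(V)\le C\beta(V),\tag{5.1}$$

which is the first assertion of Theorem 1.3.

*Proof of Theorem 1.2.* Let $\mathcal N=\{b:\gamma_b\in N\}$, so that the asserted limit is $\operatorname{Vol}(\mathcal N)$. Apply Proposition 4.3 to $\pi^*\mathcal N$ and $\mathcal K$ in both orders. With Lemma 2.2, Proposition 2.3 and Lemma 3.1, this gives

$$\Bigl|\frac{\operatorname{vol}_K(V_j)}{\deg V_j}-\operatorname{Vol}(\mathcal N)\Bigr|\le C\Bigl(\frac{nr}R+\sum_{\|b\|\le R}\bigl|\operatorname{fix}_{V_j}(b)-\mathbf 1_{\mathcal N}(b)\bigr|\Bigr).$$

The sum is finite. Let first $j$ and then $R$ tend to infinity. ∎

### 5.2. Locally symmetric varieties

We use the following case of [ABB+17, Theorem 1.5]. Let $\Gamma_j$ be pairwise non-conjugate lattices in a connected centre-free simple Lie group of real rank at least two, with symmetric space $\mathcal D$. Then for every $R$, the points of $\Gamma_j\backslash\mathcal D$ whose lifts are moved a distance at most $R$ by a nontrivial element of $\Gamma_j$ have relative volume tending to zero.

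*Proof of Corollary 1.4.* Let $\Gamma_j\subset\Gamma$ have finite index tending to infinity. It suffices to treat sequences with pairwise distinct indices, and these consist of pairwise non-conjugate lattices.

*Step 1: fixed cosets are rare.* Let $1\ne\gamma\in\Gamma$. Choose a ball $B\subset\mathcal D$ that is disjoint from its translates by nontrivial elements of $\Gamma$, and put $R=\sup_{x\in B}d(x,\gamma x)$. The balls $gB$, one for each coset $\Gamma_jg$, embed disjointly in $\Gamma_j\backslash\mathcal D$ and fill a fixed fraction of its volume. If $\gamma$ fixes $\Gamma_jg$, then $g\gamma g^{-1}\in\Gamma_j$ moves every point of $gB$ by at most $R$. Hence the proportion of cosets fixed by $\gamma$ tends to zero.

*Step 2: existence of the limit.* By Margulis's theorem $\Gamma$ is arithmetic, so $\Gamma\backslash\mathcal D$ is quasi-projective. Let $\mathcal D^\circ$ be the set of points with trivial stabilizer. It is connected, and $U=\Gamma\backslash\mathcal D^\circ$ is smooth and Zariski open in $\Gamma\backslash\mathcal D$.

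Let $N$ be the kernel of $\pi_1(U)\to\Gamma$. By Step 1, the covers $\Gamma_j\backslash\mathcal D^\circ$ satisfy the hypothesis of Theorem 1.2. So $\operatorname{vol}_K(\Gamma_j\backslash\mathcal D)/[\Gamma:\Gamma_j]$ has a limit that is independent of the sequence.

*Step 3: its value.* We may now take all $\Gamma_j$ inside a fixed neat subgroup $\Gamma_0$ of finite index; such sequences exist by residual finiteness. Let $(X_0,D_0)$ be a smooth projective toroidal compactification of $\Gamma_0\backslash\mathcal D$ with simple normal crossing boundary [AMRT10].

The meridians at a stratum are linearly independent elements of a lattice of unipotent elements in $\Gamma_0$, so no boundary loop is trivial. Theorem 1.2 for $(X_0,D_0)$ and $N=1$ gives

$$\frac{\operatorname{vol}_K(\Gamma_j\backslash\mathcal D)}{[\Gamma_0:\Gamma_j]}\longrightarrow\operatorname{vol}(K_{X_0}+D_0).$$

By [Mum77, §3], the divisor $K_{X_0}+D_0$ is nef and its top self-intersection is $\int_{\Gamma_0\backslash\mathcal D}\omega^n$. The corollary follows. ∎

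# Part 2. Lower bounds for the defect

## 6. The volume defect in the ample case

In this section $L$ is ample. Choose a rational $\varepsilon\in(0,1]$, depending only on $(X,D)$, such that:

1. $\frac12L-\varepsilon D_i$ is nef for every $i$;
2. for every stratum $Z$, the divisor $\mu^*L-2\varepsilon E$ is ample, where $\mu:\widehat X\to X$ is the blow-up along $Z$ and $E=\mu^{-1}(Z)$.

**Proposition 6.1.** *For every cover $V$ and every stratum $Z$ of $X$,*

$$\operatorname{def}(V)\ge(\varepsilon/2)^n\sum_{T\to Z}\rho_T\,|\Delta(\Lambda_T^+)|,$$

*where $T$ runs over the strata of $Y$ above $Z$.*

*Proof.* Pull $\mathcal K$ back to the variety $W$ of Lemma 4.1. For a stratum $T$ of $W$, let $\Delta_T$ be the region of the pulled-back system, and let $\mathcal P_m\subset H^0(W,mp^*L)$ be its space of sections. By Lemma 2.1(2), the sum in the statement equals $\sum\rho_T|\Delta_T|$, taken over the strata of $W$ above $Z$.

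*Step 1: all short jets occur.* Let $\widehat W$ be the blow-up of $W$ along the smooth subscheme $Z'=p^{-1}(Z)_{\mathrm{red}}$. Let $E'$ be the inverse image of $Z'$ and $L'$ the pull-back of $L$.

The ideal $(z_1^e,\dots,z_k^e)$ generates $\mathcal O(-eE')$ on $\widehat W$. We obtain a map $\widehat W\to\widehat X$ under which $E$ pulls back to $eE'$. It is finite, being $[z_i]\mapsto[z_i^e]$ on the fibres of $E'\to Z'$. Hence $L'-tE'$ is ample for $0<t\le2\varepsilon e$, and nef for $t=0$.

Apply (V4) to a suitable integral multiple $m_0L'-t_0E'$ of $L'-\varepsilon eE'$. For large $m$ and $t_0\le t\le\varepsilon em+1$, the divisor $(m-m_0)L'-(t-t_0)E'$ is nef, so

$$H^1(\widehat W,mL'-tE')=0 .$$

Let $\mathcal G^t\subset H^0(W,mp^*L)$ consist of the sections vanishing to order at least $t$ along $Z'$. The conormal bundle of $Z'$ is $\bigoplus_i\mathcal O_{Z'}(-D_i')$. Restriction to $E'$ therefore gives

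$$\mathcal G^t/\mathcal G^{t+1}\simeq\bigoplus_{T\to Z}\ \bigoplus_{|a|=t}H^0(T,M_{m,a})\qquad(t_0\le t<\varepsilon em).\tag{6.1}$$

*Step 2: the jets that are lost.* The image of $\mathcal P_m\cap\mathcal G^t$ in (6.1) has zero component in every summand with $a/(em)\in\Delta_T$. The region $\varepsilon\Delta_T$ lies both in $\Delta_T$ and in $\{\sum u_i<\varepsilon\}$. Comparing graded pieces, we find

$$\operatorname{codim}\mathcal P_m\ge\sum_{T\to Z}\ \sum_{\substack{a/(em)\in\varepsilon\Delta_T\\ |a|\ge t_0}}h^0(T,M_{m,a}).\tag{6.2}$$

The inner sum has $(\varepsilon em)^k|\Delta_T|+O(m^{k-1})$ terms.

*Step 3: the size of each term.* For $|a|\le\varepsilon em$, condition (1) shows that $M_{m,a}-\frac m2p^*L|_T$ is nef. By (V4), $M_{m,a}$ has no higher cohomology for large $m$, uniformly in $a$. Riemann–Roch and the inequality $L^{n-k}\cdot Z\ge1$ give

$$h^0(T,M_{m,a})\ge\frac{(m/2)^{n-k}}{(n-k)!}\deg(T/Z)-O(m^{n-k-1}).$$

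Insert this in (6.2), use (4.1), and multiply by $n!/(m^n\deg p)$. Since $\varepsilon^k2^{k-n}\,n!/(n-k)!\ge(\varepsilon/2)^n$, letting $m\to\infty$ proves the proposition. ∎

*Proof of Theorem 1.3.* The upper bound is (5.1). Averaging Proposition 6.1 over the $r$ strata of $X$ and using (2.3) gives the lower bound, with $c=(\varepsilon/2)^n/r$. ∎

## 7. The volume defect in the big case

In this section $L$ is big. Fix an active boundary loop $b=(Z,w)$ and put $\sigma=\sigma(b)$. Let $\mu:X_1\to X$ be a smooth projective toroidal modification with a prime divisor $E$ such that $v_b=t\operatorname{ord}_E$. Put $G=E/t$, so that $v_b(G)=1$, and define

$$f_b(x)=\operatorname{vol}(\mu^*L-xG)\qquad(x\ge0).$$

This function is continuous and nonincreasing. If $f_b(x)=\operatorname{vol}(L)$, then by (V3) every section $s$ of every $mL$ has $v_b(s)\ge xm$, so $x\le\sigma$. Thus

$$f_b(x)<\operatorname{vol}(L)\qquad\text{for }x>\sigma.\tag{7.1}$$

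### 7.1. Averaging over the Galois closure

**Proposition 7.1.** *Let $V$ be a cover of degree $d$, and put $\varphi=\operatorname{fix}_V(b)$. Then*

$$\frac{\operatorname{vol}_K(V)}{d}\le f_b\bigl(\sigma+\varphi(1-\sigma)\bigr).$$

*Proof.* We may assume $\operatorname{vol}_K(V)>0$.

*Step 1: forced vanishing persists on $Y$.* A section $s\in H^0(Y,m\pi^*L)$ satisfies its characteristic equation

$$s^d+c_1s^{d-1}+\dots+c_d=0,\qquad c_l\in H^0(X,lmL),$$

and $v_b(c_l)\ge\sigma lm$. If $v_{T,w}(s)<\sigma m$, then $s^d$ would have strictly smaller valuation than every other term, which is impossible. Hence $v_{T,w}(s)\ge\sigma m$ for every $T$ above $Z$.

*Step 2: a divisor that carries all pluricanonical forms.* Let $\pi_1:Y_1\to X_1$ be the normalization in $\mathbb C(V)$. It has quotient singularities, so it is $\mathbb Q$-factorial. As in Lemma 2.1, the components of $\pi_1^*G$ are the divisors $E_T$. Let $F$ be the part of $\pi_1^*G$ supported on those $E_T$ with $w\in\Lambda_T$.

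The ramification index of $E_T$ times its degree over $E$ is the number of sheets tending to $E_T$, namely $\rho_Td$. So (2.3) gives

$$\pi_{1*}F=\varphi d\,G.\tag{7.2}$$

Choose a rational $\tau\in[0,\sigma]$, and put

$$A=\pi_1^*(\mu^*L-\tau G)-(1-\tau)F .$$

By Step 1 and Proposition 2.3, every $m$-canonical form is a section of $\lfloor mA\rfloor$. Therefore $\operatorname{vol}_K(V)\le\operatorname{vol}(A)$, and $A$ is big.

*Step 3: averaging.* Let $q:W_1\to X_1$ be the normalization in the Galois closure of $V$, with Galois group $\mathfrak G$. Let $A'$ and $F'$ be the pull-backs of $A$ and $F$ to $W_1$.

The mean of the divisors $g^*F'$, for $g\in\mathfrak G$, is invariant and supported on $q^{-1}(E)$. Since $\mathfrak G$ permutes the components of $q^{-1}(E)$ transitively, this mean is a multiple of $q^*G$. Pushing forward and using (7.2) shows that it equals $\varphi\,q^*G$. Consequently

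$$\frac1{|\mathfrak G|}\sum_{g\in\mathfrak G}g^*A'=q^*\bigl(\mu^*L-(\tau+\varphi(1-\tau))G\bigr).$$

Every $g^*A'$ is big, of volume $|\mathfrak G|\operatorname{vol}(A)/d$. By (V2) their mean has at least this volume. By (V1) we conclude that

$$\operatorname{vol}(A)/d\le f_b\bigl(\tau+\varphi(1-\tau)\bigr).$$

Let $\tau$ tend to $\sigma$. ∎

### 7.2. The final proof

*Proof of Theorem 1.1.* Suppose that $\operatorname{fix}_{V_j}(b)\to0$ for every active $b$, and let $\mathcal N$ be the set of inactive loops. Every section of $mL$ satisfies the conditions of $\mathcal N$, so $\operatorname{Vol}(\mathcal N)=\operatorname{vol}(L)$. Lemma 2.2, Propositions 2.3 and 4.3, and Lemma 3.1 give

$$0\le\operatorname{def}(V_j)\le C\Bigl(\frac{nr}R+\sum_{b\text{ active},\ \|b\|\le R}\operatorname{fix}_{V_j}(b)\Bigr).$$

Letting first $j$ and then $R$ tend to infinity shows that $\operatorname{def}(V_j)\to0$.

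Conversely, suppose that some active $b$ has $\operatorname{fix}_{V_j}(b)\ge\varphi_0>0$ for infinitely many $j$. For these $j$, Proposition 7.1 and (7.1) give

$$\frac{\operatorname{vol}_K(V_j)}{\deg V_j}\le f_b\bigl(\sigma(b)+\varphi_0(1-\sigma(b))\bigr)<\operatorname{vol}(L).$$

The middle term does not depend on $j$, so the sequence does not converge to $\operatorname{vol}(L)$. ∎
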